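# Linear functionals of sparse vectors: minimax risk for arbitrary tails, with and without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Huang found the minimax rate for estimating a linear functional of a sparse vector, with arbitrary loadings, under symmetric sub-Weibull noise. We remove both assumptions on the noise. For arbitrary square-integrable tail envelopes, we determine the minimax risk up to absolute constants, both for symmetric noise and for noise that is only centred. In particular, we close the logarithmic gap that Xie and Huang left open for non-symmetric noise, for all loadings and all sparsity levels. For their noise classes we also obtain the exact asymptotic constant in the sparse regime. Finally, we characterize the risks attainable when the sparsity is unknown, with no condition on the loadings.

## 1. Setting and previous results

Xie and Huang [1] observe $y_j=\theta_j+\sigma\xi_j$, $j\le d$, with $\|\theta\|_0\le s$, and estimate $\eta^\top\theta$. Multiplying $y_j$ by $\eta_j\neq0$ gives the model
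$$Y_j=\mu_j+X_j,\qquad \|\mu\|_0\le s,\qquad L=\sum_{j=1}^d\mu_j .$$

Write $U\preceq U'$ if $\mathbb P(U>t)\le \mathbb P(U'>t)$ for all $t$. Fix nonnegative random variables $Z_j$, the *envelopes*, with $0<\mathbb EZ_j^2<\infty$. We consider two classes of noise laws, indexed by $\iota\in\{0,1\}$.

- $\mathcal N_0$: the $X_j$ are independent and symmetric, and $|X_j|\preceq Z_j$.
- $\mathcal N_1$: the $X_j$ are independent with mean zero, and $|X_j|\preceq Z_j$.

In [1] the variances are also prescribed. To cover this, let $Z_j=a_jZ$ with $a_1\ge\dots\ge a_d>0$, and let $\mathcal N_\iota^*$ be the subclass of $\mathcal N_\iota$ with $\mathbb EX_j^2=a_j^2$ for all $j$. For these classes we always assume $\mathbb EZ^2>1$. They are empty if $\mathbb EZ^2<1$.

Take $a_j=\sigma|\eta_j|$ and
$$\mathbb P(Z>t)=\min\{1,\,2e^{-(t/\kappa)^\alpha}\}. \tag{W}$$
With $\kappa=2^{-1/\alpha}\tau$, the class $\mathcal N_0^*$ is the symmetric class $\mathcal G^\otimes_{\alpha,\tau}$ of [1]. With $\kappa=\tau$, the class $\mathcal N_1^*$ is their non-symmetric class $\mathcal H^\otimes_{\alpha,\tau}$.

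For a given class, let $\mathcal E_s(T)$ be the supremum of $(\mathbb E(T-L)^2)^{1/2}$ over $\|\mu\|_0\le s$ and over the class. Put $\mathcal R_s=\inf_T\mathcal E_s(T)$, so that the minimax risk is $\mathcal R_s^2$.

**Previous results.** For equal loadings and Gaussian noise, the minimax rate is due to Collier, Comminges and Tsybakov [2], and the adaptive rate to the same authors with Verzelen [3]. For general loadings, the best results I know are those of [1].

1. For $\mathcal G^\otimes_{\alpha,\tau}$ with $\tau$ large enough, $\mathcal R_s^2\asymp\sigma^2\Phi_{\rm o}(s;\eta)$. Here $\Phi_{\rm o}$ is defined through an implicit equation, and the constants are unspecified (their Theorem 1).
2. For $\mathcal H^\otimes_{\alpha,\tau}$,
$$\sigma^2\Phi_{\rm o}(s;\eta)\lesssim\mathcal R_s^2\lesssim\sum_{j\le\lceil s^2\log^{2/\alpha}(ed/s)\rceil}a_j^2 ,$$
and a second lower bound holds under a summability condition (their Theorems 5 and 6). A logarithmic gap remains even for equal loadings. Closing it is posed as a problem in their Section 7.
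3. For unknown $s$ and symmetric noise, a rate $\sigma^2\Phi_{\rm adp}$ is attainable. It is shown to be the adaptive rate under a growth condition on $\eta$ (their Theorem 3 and Proposition 3).

The sequel [4] treats testing in regression, up to logarithmic factors. Polynomial tails are studied in [5] for estimating $\theta$, $\|\theta\|_2$ and $\sigma$.

## 2. New results

For real $s>0$ and $\ell\ge1$, put
$$f_j(r)=\min\Big\{\ell\,\mathbb EZ_j^2,\ \ \ell\,\mathbb E(Z_j-r/s)_+^2+\iota\, r\,\mathbb E(Z_j-r/s)_+\Big\},\qquad F=\sum_jf_j .$$
The function $F(r)/r$ is continuous and nonincreasing, and it tends to infinity as $r\downarrow0$. Hence the equation
$$F(r)=r^2$$
has a unique positive root, denoted $r_\iota(s,\ell)$. Write $r_\iota(s)=r_\iota(s,1)$.

**Theorem 1 (minimax risk).** For all envelopes and all integers $1\le s\le d$,
$$\frac{r_0(s)}{10}\le\mathcal R_s(\mathcal N_0)\le3r_0(s),\qquad \frac{r_1(s)}{40}\le\mathcal R_s(\mathcal N_1)\le3r_1(s).$$
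Moreover, $c\,r_\iota(s)\le\mathcal R_s(\mathcal N_\iota^*)\le3r_\iota(s)$, where $c>0$ depends only on the law of $Z$.

In the next statement, indices lie in $\{1,\dots,d\}$ and an empty maximum is zero.

**Corollary 2 (closed forms).** Let $Z_j=a_jZ$ and let $s\ge1$ be real. The implied constants depend only on the law of $Z$.

(a) Under (W), with $n=s^2\log^{2/\alpha}(es^\iota)$,
$$r_\iota(s)^2\asymp\sum_{j\le n}a_j^2+s^2\max_{j>n}a_j^2\log^{2/\alpha}\Big(\frac{ej}{s^{2-\iota}}\Big).$$

(b) If $\mathbb P(Z>t)=\min\{1,(\kappa/t)^p\}$ with $p>2$, then, with $n=s^{2+2\iota/(p-2)}$,
$$r_\iota(s)^2\asymp\sum_{j\le n}a_j^2+n^{1-2/p}\Big(\sum_{j>n}a_j^p\Big)^{2/p}.$$

For $\iota=0$, part (a) recovers Theorem 1 of [1] in closed form. For $\iota=1$, it solves the problem in item 2 above. Some consequences:

- For $a_j\equiv1$, the minimax risk over $\mathcal H^\otimes_{\alpha,\tau}$ has order $\min\{d,s^2\log^{2/\alpha}(ed/s)\}$ for every $s$.
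- For $a_j=j^{-1/4}$ and $s\le d^{1/4}$, it has order $s\log^{1/\alpha}(es)$. The two bounds displayed in item 2 are $s$ and $s\log^{1/\alpha}(ed)$, so neither is sharp in general.
- For polynomial tails and $a_j\equiv 1$, the risk has order $\min\{d,s^2(d/s^{2-\iota})^{2/p}\}$. Asymmetry then costs a power of $s$.

**Theorem 3 (exact constants).** Assume (W) with $\alpha,\kappa$ fixed, and let $(d,s,a)$ vary along a sequence. Let $\lambda>0$ solve
$$\sum_je_j=s^{2-\iota},\qquad e_j=\exp\{-(\lambda/(\kappa a_j))^\alpha\}.$$
Suppose $\lambda/a_1\to\infty$. If $\iota=1$, suppose also that $\sum_j(\lambda e_j/a_j)^2\to0$. Then
$$\mathcal R_s(\mathcal N_\iota^*)=(1+o(1))\,s\lambda .$$

For $\eta_j\equiv1$ this reads
$$\mathcal R_s^2(\mathcal G^\otimes_{\alpha,\tau})\sim\sigma^2\tau^2s^2\big(\tfrac12\log(d/s^2)\big)^{2/\alpha}\quad\text{if } s^2=o(d),$$
$$\mathcal R_s^2(\mathcal H^\otimes_{\alpha,\tau})\sim\sigma^2\tau^2s^2\log^{2/\alpha}(d/s)\quad\text{if } s^2\log^{2/\alpha}(ed)=o(d).$$

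Under symmetry, the optimal rate can be reached without knowing the scale or the tails of the noise. Let $\operatorname{soft}_\lambda(y)=\operatorname{sign}(y)(|y|-\lambda)_+$. Let $H(x)$ be the sum of the $\min(s^2,d)$ largest of the numbers $x_j^2$.

**Theorem 4 (an estimator that uses only $s$).** Let $\hat\lambda$ be the $(s^2+s)$-th largest of the $|Y_j|$, with $\hat\lambda=0$ if $s^2+s>d$. Put $\hat T=\sum_j\operatorname{soft}_{\hat\lambda}(Y_j)$. Suppose $|X_j|\preceq Z_j$ and the law of $X$ is invariant under sign changes of individual coordinates. Independence is not required. Then, for $\|\mu\|_0\le s$,
$$\big(\mathbb E(\hat T-L)^2\big)^{1/2}\le(1+\sqrt2)\big(\mathbb EH(X)\big)^{1/2}\le5r_0(s).$$

Now let $s$ be unknown. Put $M=r_0(1)$ and, for $b\ge M$,
$$\ell_b(s)=1+\log_+\frac{r_\iota(s)}b,\qquad\psi_b(s)=b+r_\iota(s,\ell_b(s)).$$

**Theorem 5 (all attainable risk profiles).** Consider the class $\mathcal N_\iota$.

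(a) For each $b\ge M$ there is one estimator $T$ with $\mathcal E_s(T)\le60\,\psi_b(s)$ for all $1\le s\le d$.

(b) Let $T$ be any estimator with $b:=\max\{M,\mathcal E_1(T)\}<\infty$. Then $\mathcal E_s(T)\ge\psi_b(s)/130$ for all $1\le s\le d$.

Both parts also hold for $\mathcal N_0^*$, with $130$ replaced by a constant depending on the law of $Z$.

Following Tsybakov's definition, as used in [1, 3], a rate $\psi$ is *the adaptive rate* if two conditions hold. First, one estimator attains it up to a constant for all $s$. Second, any other attainable rate $\psi'$ with $\min_s\psi'/\psi\to0$ as $d\to\infty$ satisfies $(\min_s\psi'/\psi)(\max_s\psi'/\psi)\to\infty$.

**Corollary 6.** For $\mathcal N_0^*$ with fixed $Z$, and for every sequence of loading vectors, the adaptive rate for the squared error is
$$\psi_M(s)^2\asymp\ell\, r_0(s/\sqrt\ell)^2,\qquad\ell=1+\log\frac{r_0(s)}{r_0(1)}.$$

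This removes the condition in item 3, and it can improve the rate. For example, take (W), $a_j=j^{-1/2}$ and large $s\le d^{1/4}$. The rate is then $\log s\cdot\log\log s$, whereas the rate of [1] is $\log^2s$.

**Scope.** As in [1], the noise laws are unknown and may differ between coordinates. The lower bounds use this freedom, so they are not statements about a single known noise law. I do not claim Theorem 5(b) for $\mathcal N_1^*$.

**Ideas taken from elsewhere.** Bernoulli priors with coordinate-dependent weights come from [6, 1]. Hiding a signal in asymmetric noise appears in [5, 1]. Lemma 7(i) is a constrained risk inequality in the style of Brown and Low [7]. Reading the prior off the estimator follows the duality viewpoint of Polyanskiy and Wu [8]. The adaptive estimator is a variant of Lepski's method [9].

## 3. Upper bounds

### Preliminaries

The function $F$ is nondecreasing in $\iota$, $s$ and $\ell$, and hence so is $r_\iota(s,\ell)$. For $u\ge1$, replacing $(r,\ell)$ by $(\sqrt u\,r,u\ell)$ multiplies $F$ by at most $u$. Therefore
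$$r_\iota(s,u\ell)\le\sqrt u\;r_\iota(s,\ell).\tag{1}$$

Let $V(\lambda)=\sum_j\mathbb E(Z_j-\lambda)_+^2$. For $\iota=0$ the defining equation is $\ell V(r/s)=r^2$. In particular, $r_0(s,\ell)=\sqrt\ell\,r_0(s/\sqrt\ell)$ and $V(M)=M^2$.

Put $W_j=(Z_j-2M)_+$. From $V(M)=M^2$ and the inequality $(x-M)_+\le x^2/(4M)$, applied to $x=(Z_j-M)_+$, we get
$$\sum_j\mathbb EW_j^2\le M^2,\qquad\sum_j\mathbb EW_j\le M/4,\qquad\mathbb EZ_j\le2M.\tag{2}$$

### Upper bound in Theorem 1

Let $r=r_\iota(s,\ell)$ and $\lambda=r/s$. Set $g_j(y)=y$ if the first entry attains the minimum defining $f_j(r)$. Otherwise set $g_j=\operatorname{soft}_\lambda$. Define
$$T_{s,\ell}=\sum_jg_j(Y_j).$$
We have $\mathbb Eg_j(X_j)=0$ if $g_j$ is the identity or if $X_j$ is symmetric. So in every case $\ell\,\mathbb Eg_j(X_j)^2+r|\mathbb Eg_j(X_j)|\le f_j(r)$. Summing gives
$$\ell\sum_j\mathbb Eg_j(X_j)^2+r\sum_j|\mathbb Eg_j(X_j)|\le r^2.\tag{3}$$
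Since $|g_j(y)-y|\le\lambda$ and $\|\mu\|_0\le s$,
$$\Big|T_{s,\ell}-L-\sum_jg_j(X_j)\Big|\le2s\lambda=2r.\tag{4}$$
By (3), the mean of $\sum_jg_j(X_j)$ is at most $r$ in absolute value. For $\ell=1$, independence and (3) then bound its second moment by $r^2$. Thus $\mathcal E_s(T_{s,1})\le3r$. ∎

### Proof of Theorem 4

Let $S$ be the support of $\mu$. For any threshold $\lambda\ge0$, random or not,
$$\Big|\sum_j\operatorname{soft}_\lambda(Y_j)-L-\sum_jA_j\Big|\le s\lambda,\qquad A_j=\begin{cases}X_j,&j\in S,\\ \operatorname{soft}_\lambda(X_j),&j\notin S.\end{cases}\tag{5}$$
Take $\lambda=\hat\lambda$. If $\hat\lambda>0$, at least $s^2$ indices outside $S$ have $|X_j|\ge\hat\lambda$. Hence $s^2\hat\lambda^2\le H(X)$.

At most $s^2+2s-1\le2s^2$ of the $A_j$ are nonzero, and $|A_j|\le|X_j|$. So $\sum_jA_j^2\le2H(X)$.

The $A_j$ are orthogonal. Indeed, for $j\notin S$, changing the sign of $X_j$ changes the sign of $A_j$ and leaves $\hat\lambda$ and every other $A_i$ unchanged. For distinct $i,j\in S$ we have $\mathbb EX_iX_j=0$. This proves the first inequality.

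For the second, note that $H(X)^{1/2}\le s\lambda+\big(\sum_j(|X_j|-\lambda)_+^2\big)^{1/2}$. Taking $\lambda=r_0(s)/s$ gives $(\mathbb EH(X))^{1/2}\le2r_0(s)$. ∎

### Proof of Theorem 5(a)

*The estimator.* For $k\ge0$, put $b_k=2^kb$. Let $s_k$ be the largest $s\in\{1,\dots,d\}$ with $r_\iota(s,k+1)\le b_k$, if there is one. By (1), this inequality persists as $k$ increases, and it eventually holds for $s=d$. Let $K$ be the first index with $s_K=d$.

For each $k\le K$ for which $s_k$ exists, put $T_k=T_{s_k,k+1}$ and $I_k=[T_k-10b_k,\,T_k+10b_k]$. Start from $0$ and project successively onto these intervals, in increasing order of $k$. Call the result $T$.

Let $\|\mu\|_0\le s$, and let $k_0$ be the first index with $s_{k_0}\ge s$. Projection onto an interval $I$ sends $x$ to a point whose distance from $L$ is at most $\max\{|x-L|,\operatorname{dist}(L,I)\}$. Hence
$$|T-L|\le20b_{k_0}+\max_{k_0\le k\le K}\operatorname{dist}(L,I_k).\tag{6}$$

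*The maximum in (6).* Let $\bar X_j$ be $X_j$ clipped to $[-2M,2M]$, and let $U=\sum_j|X_j-\bar X_j|$. By (2), $\|U+\mathbb EU\|_{L^2}\le2b$.

Fix $k\ge k_0$, let $g_j$ be the functions defining $T_k$, and put $\Sigma_k=\sum_j\big(g_j(\bar X_j)-\mathbb Eg_j(\bar X_j)\big)$. The $g_j$ are 1-Lipschitz, so (3) and (4) give $|T_k-L|\le3b_k+U+\mathbb EU+|\Sigma_k|$. Thus
$$\operatorname{dist}(L,I_k)\le U+\mathbb EU+(|\Sigma_k|-7b_k)_+ .$$
The summands of $\Sigma_k$ are bounded by $4b$. Since $|g_j(\bar X_j)|\le|g_j(X_j)|$, (3) gives $\operatorname{Var}\Sigma_k\le b_k^2/(k+1)$.

Take $u=(k+1)/(4b_k)\le1/(4b)$. From $e^x\le1+x+x^2$ on $[-1,1]$ we get $\mathbb Ee^{\pm u\Sigma_k}\le e^{(k+1)/16}$. Using $x_+^2\le u^{-2}e^{ux}$,
$$\mathbb E(|\Sigma_k|-7b_k)_+^2\le2u^{-2}e^{-27(k+1)/16}\le\frac{8b^2}{(k+1)^2}.$$
These bounds sum to less than $16b^2$. As $U$ does not depend on $k$, (6) gives $\mathcal E_s(T)\le20b_{k_0}+6b$.

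*The size of $b_{k_0}$.* If $k_0=0$ we are done. Otherwise, minimality of $k_0$ and (1) give
$$2^{k_0-1}b<r_\iota(s,k_0)\le\sqrt{k_0}\,r_\iota(s).$$
Hence $\ell_b(s)\ge1+(k_0-1)\log2-\frac12\log k_0\ge k_0/2$, using $\log k_0\le k_0/e$. Therefore $b_{k_0}\le2r_\iota(s,2\ell_b(s))\le2\sqrt2\,r_\iota(s,\ell_b(s))$, and the claim follows. ∎

## 4. Lower bounds for $\mathcal N_0$ and $\mathcal N_1$

### Two types of prior

Let $P_j$ be the mixture of $\delta_0$, the law of $Z_j$ and the law of $-Z_j$, with weights $\frac12,\frac14,\frac14$. Then $P=\bigotimes_jP_j$ belongs to $\mathcal N_0$.

A *scheme* consists of probability laws $D_j$ and measures $\nu_j$ on $(0,\infty)$ of mass $\pi_j\le1$. It defines a prior on pairs (signal, noise law), independently across $j$:

- with probability $\pi_j$, take $\mu_j\sim\nu_j/\pi_j$ and noise law $\delta_0$;
- otherwise, take $\mu_j=0$ and noise law $D_j$.

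The observations then have law $Q=\bigotimes_jQ_j$, where $Q_j=(1-\pi_j)D_j+\nu_j$. Write $N=\|\mu\|_0$, $m_j=\int y\,d\nu_j$, $\chi_j^2=\chi^2(Q_j\|P_j)$ and $\chi^2=\chi^2(Q\|P)$. Then $\mathbb EL=\sum_jm_j$ and $1+\chi^2\le\exp(\sum_j\chi_j^2)$.

**Type S.** Take $D_j=P_j$ and $d\nu_j=h_j\,dP_j$. All the noise laws lie in $\mathcal N_0$, and $\chi_j^2\le\int h_j^2\,dP_j$.

**Type A.** Take $\nu_j\le P_j$, put $t_j=2m_j/\mathbb EZ_j^2$, and assume $t_jZ_j\le1$ almost surely. Define
$$dQ_j=(1+t_jy)\,dP_j,\qquad D_j=\frac{Q_j-\nu_j}{1-\pi_j}.$$
Here $Q_j$ is a probability law with mean $m_j$, and $Q_j\ge P_j\ge\nu_j$ on $(0,\infty)$. So $D_j$ is a centred probability law. Since $|y|$ has the same law under $Q_j$ as under $P_j$, and $\pi_j\le\frac14$, we have $D_j(|y|>t)\le\frac23\mathbb P(Z_j>t)$ for $t\ge0$. Thus all the noise laws lie in $\mathcal N_1$. Finally, $\chi_j^2=t_jm_j$.

For both types,
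$$\int y^2\,dD_j\le D_j(\{0\})\,\mathbb EZ_j^2.\tag{7}$$
For type S this is immediate. For type A, the measure $Q_j-\nu_j$ has second moment at most $\frac12\mathbb EZ_j^2$ and mass at least $\frac12$ at zero.

**Lemma 7.** Let $T$ be an estimator, possibly randomized. Compute risks over $\mathcal N_0$ for a scheme of type S, and over $\mathcal N_1$ for a scheme of type A.

(i) If $\mathbb EN\le\delta s$, then $(1-\delta)\,\mathbb EL\le\mathcal E_s(T)+\mathcal E_0(T)\sqrt{1+\chi^2}$.

(ii) If $t>0$ and $\mathbb P(N\le s,\,L\ge t)\ge1-\epsilon$, then $\mathcal E_s(T)^2\ge t^2\big(1-2\epsilon-\sqrt{\chi^2}\big)$. This also holds for the prior conditioned on an event determined by $\mu$, with $Q$ the corresponding law of the observations.

*Proof.* Independent randomization can be appended to the data without changing any divergence.

(i) Let $N_{-j}$ count the nonzero coordinates other than $j$. By independence and Markov's inequality,
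$$\mathbb E[L\mathbf 1_{N\le s}]=\sum_jm_j\,\mathbb P(N_{-j}<s)\ge(1-\delta)\,\mathbb EL .$$
The left side is at most $\mathbb E[|T-L|\mathbf 1_{N\le s}]+\mathbb E_Q|T|$. The first term is at most $\mathcal E_s(T)$. By Cauchy–Schwarz, the second is at most $(\mathbb E_PT^2)^{1/2}\sqrt{1+\chi^2}$.

(ii) Reflect both signal and noise through zero. This gives a mirror prior, with observation law $Q^-$. Since $P$ is symmetric, $\mathrm{TV}(Q,Q^-)\le2\,\mathrm{TV}(Q,P)\le\sqrt{\chi^2}$.

Restrict the two priors to $\{N\le s,\ |L|\ge t\}$. The resulting sub-probability laws of the data have a common part of mass at least $1-2\epsilon-\sqrt{\chi^2}$. Integrate the inequality $(t-T)_+^2+(t+T)_+^2\ge2t^2$ over this common part. The integral of the left side is at most $2\mathcal E_s(T)^2$. ∎

### Calibration

**Lemma 8.** Let $r=r_0(s,\ell)$ and $0<\delta\le\frac12$. Suppose $\ell=1$ or $r\ge\ell M$. Then there is a scheme of type S with
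$$\mathbb EL=\delta r,\qquad\mathbb EN\le\delta s,\qquad1+\chi^2\le e^{4\delta^2\ell}.$$

*Proof.* Let $\lambda=r/s$, so that $V(\lambda)=r^2/\ell$. Take $h_j(y)=u(y-\lambda)_+$, with $u$ chosen so that $\sum_jm_j=\delta r$. Since $\sum_jm_j\ge uV(\lambda)/4$, we have $u\le4\delta\ell/r$. Hence $\sum_j\chi_j^2\le u^2V(\lambda)/4\le4\delta^2\ell$.

All nonzero signals exceed $\lambda$, so $\mathbb EN\le\delta r/\lambda=\delta s$. Finally, $\mathbb E(Z_j-\lambda)_+\le\min(r,2M)$, so $\pi_j\le\delta\ell\min(r,2M)/r\le1$. ∎

**Lemma 9.** Suppose $r=r_1(s,\ell)\ge\max\{2r_0(s,\ell),\,4\ell M\}$. Then there is a scheme of type A, built on the smaller envelopes $\bar Z_j=\min(Z_j,2M)$, with
$$\mathbb EL=r/16,\qquad\mathbb EN\le s/16,\qquad1+\chi^2\le e^{\ell/32}.$$

*Proof.* Let $\lambda=r/s$ and $w_j=\min\{\ell\,\mathbb E\bar Z_j^2,\ r\,\mathbb E(\bar Z_j-\lambda)_+\}$. Since $Z_j=\bar Z_j+W_j$,
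$$f_j(r)\le2w_j+2\ell\,\mathbb EW_j^2+r\,\mathbb EW_j+\ell\,\mathbb E(Z_j-\lambda)_+^2 .$$
As $V$ is nonincreasing, $\ell V(\lambda)\le r_0(s,\ell)^2\le r^2/4$. Summing over $j$ and using (2) gives
$$r^2\le2\sum_jw_j+\frac{r^2}8+\frac{r^2}{16}+\frac{r^2}4 .$$
So $\sum_jw_j\ge r^2/4$. Put
$$m_j=\frac r{16}\cdot\frac{w_j}{\sum_iw_i}\le\frac{w_j}{4r}\le\frac14\mathbb E(\bar Z_j-\lambda)_+\le\int_{y>\lambda}y\,dP_j ,$$
where $P_j$ is now built on $\bar Z_j$. We can therefore obtain $\nu_j$, with first moment $m_j$, by restricting $P_j$ to $(\lambda,\infty)$ and multiplying by a number in $[0,1]$.

The other entry of $w_j$ gives $t_j\le\ell/(2r)$. Hence $t_j\bar Z_j\le1$ and $\sum_j\chi_j^2\le\ell/32$. As before, $\mathbb EN\le\mathbb EL/\lambda=s/16$. ∎

### Lower bounds in Theorem 1 for $\mathcal N_0$ and $\mathcal N_1$

Take $\ell=1$, and note that $\mathcal E_0\le\mathcal E_s$. Lemmas 7(i) and 8 with $\delta=0.4$ give
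$$\mathcal R_s(\mathcal N_0)\ge\frac{0.24}{1+e^{0.32}}\,r_0(s)\ge\frac{r_0(s)}{10}.$$
Since $\mathcal N_0\subset\mathcal N_1$, this also settles $\mathcal N_1$ when $r_1(s)\le4r_0(s)$. Otherwise Lemma 9 applies, because $r_0(s)\ge M$. It gives
$$\mathcal R_s(\mathcal N_1)\ge\frac{15/256}{1+e^{1/64}}\,r_1(s)\ge\frac{r_1(s)}{40}.\qquad∎$$

### Proof of Theorem 5(b) for $\mathcal N_\iota$

We show that for any $b\ge\max\{M,\mathcal E_0(T)\}$,
$$\mathcal E_s(T)\ge r_\iota(s,\ell_b(s))/120.\tag{8}$$
Write $\ell=\ell_b(s)$ and $r=r_\iota(s,\ell)$. If $\ell\le8$, then (1) and Theorem 1 give $r\le40\sqrt8\,\mathcal E_s(T)$, which proves (8).

If $\ell>8$, then $r\ge r_\iota(s)=be^{\ell-1}\ge4\ell M$. Use Lemma 8 with $\delta=\frac14$ if $r\le2r_0(s,\ell)$, and use Lemma 9 otherwise. In both cases Lemma 7(i) gives
$$r/18\le\mathcal E_s(T)+be^{\ell/8}\le\mathcal E_s(T)+e^{-6}r ,$$
and (8) follows.

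For $b=\max\{M,\mathcal E_1(T)\}$, Theorem 1 also gives $b\le10\,\mathcal E_1(T)\le10\,\mathcal E_s(T)$. Together with (8), this yields $\psi_b(s)\le130\,\mathcal E_s(T)$. ∎

## 5. Prescribed variances

The upper bounds pass to the subclasses $\mathcal N_\iota^*$. We transfer the lower bounds by adding noise to the data.

Choose $A$ with $\mathbb E\min(Z,A)^2>1$, and put $q=(\mathbb E\min(Z,A)^2)^{-1/3}\in(0,1)$. Let $\zeta$ be symmetric, with $|\zeta|$ distributed as $q\min(Z,A)$ with probability $q$, and $\zeta=0$ otherwise. Then $\mathbb E\zeta^2=1$ and $|\zeta|\le qA$. For any random variable $U\ge0$ and any $t\ge0$, a union bound gives
$$\mathbb P(U+|\zeta|>t)\le\mathbb P(U>(1-q)t)+q\,\mathbb P(Z>t).\tag{9}$$

**Lemma 10.** Suppose envelopes $Z_j'$ satisfy $\mathbb EZ_j'^2\le a_j^2$ and $Z_j'+a_j|\zeta|\preceq a_jZ$, where the two summands are independent. Consider a scheme built on the $Z_j'$.

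- For type S, both parts of Lemma 7 hold with risks computed over $\mathcal N_0^*$.
- For type A, part (ii) holds with risks computed over $\mathcal N_1^*$.

*Proof.* By (7), we can define $\rho_j\in[0,a_j]$ by
$$\rho_j^2=a_j^2-\frac{\int y^2\,dD_j}{D_j(\{0\})}.$$
With independent copies $\zeta_j$ of $\zeta$, transform the data to
$$\tilde Y_j=Y_j+\zeta_j\big(a_j\mathbf 1_{Y_j\ne0}+\rho_j\mathbf 1_{Y_j=0}\big).$$
On a signal coordinate, $Y_j=\mu_j\neq0$, so the new noise is $a_j\zeta_j$. On a null coordinate, the new noise is centred, is symmetric if $D_j$ is, and has variance
$$\int y^2\,dD_j+a_j^2\big(1-D_j(\{0\})\big)+\rho_j^2D_j(\{0\})=a_j^2 .$$
In both cases its absolute value is at most $|X_j|+a_j|\zeta_j|\preceq a_jZ$. So the new noise law lies in the required class.

Reflection does not change $\rho_j$, so the same transformation works for the mirror prior. For type S it also works at $\mu=0$ with noise law $P$, because $D_j=P_j$. These are the only pairs (signal, noise law) at which the relevant parts of Lemma 7 use the risk. Apply that lemma to the randomized estimator $T(\tilde Y)$. ∎

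### Completion of Theorems 1 and 5

Let $c_1=(1-q)/\sqrt{\mathbb EZ^2}$. Let $Z_j'$ be distributed as $c_1a_jZ$ with probability $1-q$, and equal to zero otherwise. By (9), these envelopes and their truncations satisfy the hypotheses of Lemma 10.

Denote their rates by $r'_\iota$, and put $M'=r_0'(1)$. Scaling the envelopes by $c_1$ scales the rate by $c_1$. Replacing them by zero with probability $q$ multiplies $F$ by $1-q$. Since $F((1-q)r)\ge(1-q)F(r)$, we obtain
$$c_2\,r_\iota(s,\ell)\le r_\iota'(s,\ell)\le r_\iota(s,\ell),\qquad c_2=c_1(1-q).\tag{10}$$

*The class $\mathcal N_0^*$.* The proofs for $\iota=0$ in Section 4 use only type S. They therefore give $\mathcal R_s(\mathcal N_0^*)\ge r_0'(s)/10$. They also give (8) with $r_0'$ in place of $r_0$ and with $\ell'=1+\log_+(r_0'(s)/b)$ in place of $\ell_b(s)$. Since $\ell_b(s)\le(1+\log(1/c_2))\,\ell'$, inequalities (1) and (10) prove Theorems 1 and 5 for $\mathcal N_0^*$.

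*The class $\mathcal N_1^*$.* If $r_1'(s)\le2048\,r_0'(s)$, the symmetric bound suffices. Otherwise apply Lemma 9 to the $Z_j'$ with $\ell=1$, and put $G=\mathbb EL=r_1'(s)/16$.

The signals are at most $2M'$, so $\operatorname{Var}L\le2M'G$. Chebyshev's and Markov's inequalities give
$$\mathbb P(L<G/2)\le\frac{8M'}G\le\frac1{16},\qquad\mathbb P(N>s)\le\frac1{16}.$$
Also $\chi^2\le e^{1/32}-1<1/16$. Lemmas 7(ii) and 10 give $\mathcal R_s(\mathcal N_1^*)^2\ge G^2/8$. By (10), the proof of Theorem 1 is complete. ∎

### Proof of Corollary 6

We have $\psi_M(s)\asymp r_0(s,\ell_M(s))$, which gives the stated formula. Theorem 5(a) shows that $\psi_M$ is attainable. It suffices to check the second condition for root risks.

Suppose $T$ attains $\psi'$ and $\min\psi'/\psi_M\to0$. Let $s$ attain this minimum, and put $\ell=\ell_M(s)$ and $b=\max\{M,\mathcal E_1(T)\}$. By Theorem 5(b) and (1),
$$\psi'(s)/\psi_M(s)\gtrsim\sqrt{\ell_b(s)/\ell}\ge\ell^{-1/2}.$$
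So $\ell_b(s)/\ell\to0$. Hence $\ell\to\infty$, and eventually $\log(b/M)\ge\ell-\ell_b(s)\ge\ell/2$.

Since $\psi_M(1)=2M$, we get $\psi'(1)/\psi_M(1)\gtrsim b/M\ge e^{\ell/2}$. The product of the two ratios is therefore at least of order $e^{\ell/2}\ell^{-1/2}$, which tends to infinity. ∎

## 6. Proof of Corollary 2

Take $\ell=1$, $\lambda=r/s$ and $x_j=\lambda/a_j$. Let $\Delta^2$ denote the claimed expression. In both parts, $f_j\lesssim a_j^2$ for all $j$, and $f_j\asymp a_j^2$ when $x_j\le1$. Also, $f_j$ is nonincreasing in $j$.

**(a)** Put $k=s^{2-\iota}$, so that $r^2/k=s^\iota\lambda^2$. Integrating the tail (W) gives, for $i=1,2$,
$$\mathbb E(Z_j-\lambda)_+^i\le\lambda^ie^{-(x_j/\kappa)^\alpha}\omega(x_j),\qquad\omega(x)=\int_0^\infty(2+4u)\,e^{-(x/\kappa)^\alpha((1+u)^\alpha-1)}\,du.\tag{11}$$
The function $\omega$ is finite and decreases to zero. Conversely, $\mathbb E(Z_j-\lambda)_+^i\ge\lambda^i\,\mathbb P(Z>2x_j)$. With $C=(2/\kappa)^\alpha$, this gives
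$$f_j\ge\min\{a_j^2,\ (r^2/k)\,e^{-Cx_j^\alpha}\}.\tag{12}$$

*Upper bound.* Take $r=u\Delta$ with $u\ge1$ and $v=(u/\kappa)^\alpha\ge2$. For $j>n$ we have $x_j\ge u\log^{1/\alpha}(ej/k)\ge1$. So (11) gives $f_j\lesssim(r^2/k)(ej/k)^{-v}$. Since $n\ge k$ and $\sum_{j>k}(k/j)^2\le2k$,
$$F(r)\lesssim\Delta^2+e^{-v}r^2 .$$
For a large enough constant $u$, this yields $F(r)\le r^2$. Hence $r_\iota(s)\le u\Delta$.

*Lower bound.* Take $r=r_\iota(s)$. Then $f_j\le r^2/j$ by monotonicity.

Let $j>n$. Then $f_j\le\lambda^2$, which forces $x_j\gtrsim1$. By (12), either $Cx_j^\alpha\ge\log(j/k)$ or $x_j^2\ge j/s^2$. Moreover, $j>n$ implies
$$\log(ej/k)=\log(es^\iota)+\log(j/s^2)\lesssim(j/s^2)^{\alpha/2}.$$
So in both cases $x_j^\alpha\gtrsim\log(ej/k)$. This bounds the second term of $\Delta^2$ by a constant times $r^2$.

For the first term it suffices to show that $a_j^2\lesssim f_j+r^2/n$ for every $j$. This is clear if $x_j\le1$ or $f_j\ge a_j^2$. Otherwise (12) gives $s^\iota\lambda^2e^{-Cx_j^\alpha}\le f_j<a_j^2<\lambda^2$. Together with $x_j>1$, this implies $x_j^\alpha\gtrsim\log(es^\iota)$, that is, $a_j^2\lesssim r^2/n$.

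**(b)** For $x_j\ge1$ and $i=1,2$, we have $\mathbb E(Z_j-\lambda)_+^i\asymp\lambda^ix_j^{-p}$. Since $n^{p/2-1}=s^{p-2+\iota}$, it follows that for all $j$,
$$f_j\asymp\min\{a_j^2,\ s^\iota\lambda^2x_j^{-p}\}=\frac{r^2}n\,\phi(v_j),\qquad v_j=\frac{na_j^2}{r^2},\quad\phi(v)=\min(v,v^{p/2}).$$
At $r=u\Delta$ we have $n^{-1}\sum_j\phi(v_j)\le u^{-2}+u^{-p}$. Hence $r_\iota(s)\lesssim\Delta$.

At $r=r_\iota(s)$ we have $\sum_j\phi(v_j)\lesssim n$. By monotonicity, $v_j\lesssim1$ for $j>n$, so $\sum_{j>n}v_j^{p/2}\lesssim n$. Also $\sum_{j\le n}v_j\le\sum_{j\le n}(1+\phi(v_j))\lesssim n$. These two bounds give $\Delta\lesssim r$. ∎

## 7. Proof of Theorem 3

**Upper bound.** Use $T=\sum_j\operatorname{soft}_\lambda(Y_j)$. By (5),
$$\mathcal E_s(T)\le s\lambda+\sqrt s\,a_1+\sqrt{V(\lambda)}+\iota\sum_j\mathbb E(Z_j-\lambda)_+ .$$
By (11) and $\lambda/a_1\to\infty$, we have $\sum_j\mathbb E(Z_j-\lambda)_+^i=o(\lambda^is^{2-\iota})$ for $i=1,2$. Thus every term after the first is $o(s\lambda)$.

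**Lower bound.** Fix $0<\epsilon<\frac12$ and put $\gamma=(1-\epsilon)\lambda$. By passing to subsequences, we may assume that $s$ is constant or that $s\to\infty$.

*Auxiliary envelopes.* Under (W), $Z\ge z_0:=\kappa(\log2)^{1/\alpha}$ almost surely. In Section 5 choose $A\ge z_0$, and put
$$c_0=\min\{1,(1-q)z_0\},\qquad p_j=\mathbb P(Z>\gamma/a_j+A).$$
Since $\lambda/a_j\ge\lambda/a_1\to\infty$,
$$\max_j\,e_j/p_j\to0,\qquad\max_j\,(\lambda/a_j)^2p_j\to0.\tag{13}$$
Let $Z_j'$ equal $\gamma$ with probability $p_j$, equal $c_0a_j$ with probability $(1-q)/2$, and equal zero otherwise. Eventually $a_j^2\lesssim\mathbb EZ_j'^2\le a_j^2$ for all $j$.

We check that $\mathbb P(Z_j'/a_j+|\zeta|>t)\le\mathbb P(Z>t)$.

- For $t\ge A$, only the atom at $\gamma$ contributes, because $c_0+qA\le A$. The probability is at most $p_j\mathbf 1\{t<\gamma/a_j+A\}\le\mathbb P(Z>t)$.
- For $0\le t<A$, (9) bounds it by $p_j+\frac{1-q}2\mathbf 1\{t<z_0\}+q\,\mathbb P(Z>t)$. This is at most $\mathbb P(Z>t)$ once $\max_jp_j\le\frac{1-q}2\mathbb P(Z>A)$.

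So Lemma 10 applies to schemes built on the $Z_j'$.

*The prior.* Take $\nu_j=\pi_j\delta_\gamma$ with $\pi_j=(1-\epsilon)e_j/s^{1-\iota}$. Then $\mathbb EN=(1-\epsilon)s$, $\max_j\pi_j\to0$ and $L=\gamma N$. Let
$$B=\{(1-2\epsilon)s\le N\le s\}.$$
If $s\to\infty$, Chebyshev's inequality gives $\mathbb P(B)\to1$. If $s$ is constant, the Poisson limit theorem gives $\liminf\mathbb P(B)>0$.

*Case 1: $\iota=0$, or $s$ is constant.* Use type S. Since $P_j(\{\gamma\})=p_j/4$, (13) gives
$$\sum_j\chi_j^2\le\sum_j\frac{4\pi_j^2}{p_j}\le4s^\iota\max_j\frac{e_j}{p_j}\to0 .$$
Given the support $S$, the likelihood ratio with respect to $P$ is $\prod_{j\in S}(4/p_j)\mathbf 1\{y_j=\gamma\}$. Hence, for any distribution of $S$ and an independent copy $S'$,
$$\chi^2=\mathbb E\Big[\prod_{j\in S\cap S'}\frac4{p_j}-1\Big].$$
The integrand is nonnegative. Conditioning the prior on $B$ therefore multiplies $\chi^2$ by at most $\mathbb P(B)^{-2}$. So $\chi^2\to0$ also for the conditioned prior, which is the one we use in this case.

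*Case 2: $\iota=1$ and $s\to\infty$.* Use type A. We have $t_j\lesssim\lambda e_j/a_j^2$. By (13), eventually $\pi_j\le p_j/4$ and $t_jZ_j'\le t_j\gamma\le1$ for all $j$, so the scheme is valid. By assumption,
$$\sum_j\chi_j^2=\sum_jt_jm_j\lesssim\sum_j(\lambda e_j/a_j)^2\to0 .$$

In both cases $\chi^2\to0$, and the prior gives probability $1-o(1)$ to $B$. Lemmas 7(ii) and 10, with $t=(1-2\epsilon)s\gamma$, yield
$$\mathcal R_s(\mathcal N_\iota^*)\ge(1-o(1))(1-2\epsilon)(1-\epsilon)\,s\lambda .$$
Letting $\epsilon\downarrow0$ completes the proof. ∎
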